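# A short proof of the strengthened Ash theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Auinger, Bitterlich and Otto strengthened Ash's theorem on finite inverse monoids: the relabelling that Ash's theorem provides can be made to preserve the values in the finite witnessing group as well. Their proof rests on their solution of the $F$-inverse cover problem and on Otto's coset-acyclic groups. We give a short proof from first principles. The key group is defined by a recursive bound on the degrees of permutation actions, and its properties are obtained by writing down an action and estimating the sizes of its orbits.

## 1. Introduction

Let $A$ be a finite alphabet and $F$ the free group on $A$. Words may contain letters and their formal inverses, and need not be reduced. The value of a word $w$ in an $A$-generated group or inverse monoid $M$ is written $[w]_M$.

Graphs may have loops and multiple edges, and each edge $e$ has a reverse $e^{-1}$. A *labelling* assigns a word $v(e)$ over $A$ to each edge, with $v(e^{-1})=v(e)^{-1}$. It *commutes over* an $A$-generated group if the label of every closed path has value $1$ in that group.

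**Theorem** (Auinger–Bitterlich–Otto [4, Theorem 4.1]). *Let $M$ be a finite $A$-generated inverse monoid and $n$ a positive integer. There is a finite $A$-generated group $H$ with the following property. For every finite connected graph $\Delta$ on at most $n$ vertices and every labelling $v$ of $\Delta$ that commutes over $H$, there is a labelling $u$ of $\Delta$ such that*

1. *$u$ commutes over $F$;*
2. *$[u(e)]_M=[v(e)]_M$ for every edge $e$;*
3. *$[u(e)]_H=[v(e)]_H$ for every edge $e$.*

### Previous work

Without condition 3, and with $H$ allowed to depend on $\Delta$, this is Ash's theorem [1]. It is equivalent to the theorems of Ribes–Zalesskii [14] and Herwig–Lascar [8]; see [4, §3]. Condition 3 is what makes the strengthening difficult, because it need not survive the passage from $H$ to a larger finite quotient of $F$. Iterated universal abelian extensions prove Ash's theorem [2], but they cannot prove the strengthening [4, §5].

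The only previous proof I know is that of [4]. It has four stages.

- It takes the group constructed in [3, §§3–5] to solve the Henckell–Rhodes problem on finite $F$-inverse covers. That construction requires a structure theory of clusters and coset extensions.
- It extracts a further intersection property from the details of that construction [4, Lemmas 4.5–4.9].
- It modifies the construction, following Otto [12, 13], to exclude short coset cycles.
- It converts labelled graphs into labelled trees, treating in turn two-vertex graphs, triangles, longer cycles and general graphs [4, Lemma 4.15].

### What is new

The contribution of this paper is the proof. Its only outside ingredients are two textbook facts.

- The Wagner–Preston theorem [10, Chapter 1]: a finite inverse monoid embeds in the monoid of partial bijections of a finite set.
- The Helly property of trees: finitely many pairwise intersecting subtrees of a tree have a common vertex.

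There are three simplifications.

First, we do not build the group from specially designed graphs. We use *all* actions of bounded degree that respect the relations already imposed. To show that an action factors through the group, it then suffices to bound the sizes of its orbits (Lemma 1). Their structure never has to be analysed.

Second, one parity argument (Lemma 3) replaces the first two stages above. An action on the group itself (Lemma 4) replaces the third.

Third, one induction, which removes one coset at a time (Proposition 6), handles all graphs at once.

Ash's theorem and the existence of finite $F$-inverse covers are consequences of the argument. Neither is used in it.

### Ideas taken from earlier work

The reduction to edge sets of paths in a Cayley graph is due to Margolis and Meakin [11]. The use of a group generated by those edges, with retractions that delete generators, follows [3, 6]. Recursing over sets of generators while keeping the smaller subgroups fixed is Otto's strategy [12, 13]; related constructions appear in [9].

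Lemma 4 adapts Otto's action on a chain of cosets. The parity count in Lemma 3 is akin to the abelian extensions of [2, 5]. The proof of Lemma 5(b) is a standard proof of Dirac's theorem that chordal graphs have simplicial vertices [7].

## 2. The group

Fix a finite set $E$ and an integer $k\ge2$. For $B\subseteq E$ let $F(B)\le F(E)$ be the free group on $B$. All actions are on the right.

We define normal subgroups $N_B$ of finite index in $F(B)$ by recursion on $|B|$. Put $N_\varnothing=1$. For $B\neq\varnothing$ put
$$d_B=\max_{C\subsetneq B}\,|F(C):N_C|.$$

> Let $N_B$ be the intersection of the kernels of all actions of $F(B)$ on at most $k\,d_B$ points in which every $N_C$ with $C\subsetneq B$ acts trivially.

There are only finitely many such actions up to isomorphism, so $N_B$ has finite index. By definition, $N_C\subseteq N_B$ whenever $C\subseteq B$.

Let $G=F(E)/N_E$. Write $[w]$ for the value in $G$ of a word $w$ over $E$, and $G_B$ for the image of $F(B)$ in $G$. Since $N_C\subseteq N_E$,
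$$|G_C|\le d_B\qquad\text{for }C\subsetneq B. \tag{1}$$
The definition involves no choices, so every permutation of $E$ preserves $N_E$ and induces an automorphism of $G$.

**Lemma 1 (orbit test).** *Let $F(E)$ act on a set. Suppose that for every nonempty $B\subseteq E$ and every $F(B)$-orbit $O$, either $N_B$ acts trivially on $O$ or $|O|\le k\,d_B$. Then the action factors through $G$.*

*Proof.* We show by induction on $|B|$ that $N_B$ acts trivially on the whole set. This is clear for $B=\varnothing$. Let $B\neq\varnothing$, and let $O$ be an $F(B)$-orbit with at most $k\,d_B$ points. By induction, every $N_C$ with $C\subsetneq B$ acts trivially on $O$. So the action on $O$ is one of those defining $N_B$, and $N_B$ acts trivially on $O$. On the larger orbits it acts trivially by hypothesis. The case $B=E$ is the assertion. ∎

Since $N_B\subseteq N_E$, the first alternative holds whenever $F(B)$ acts on $O$ through $G_B$.

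**Lemma 2.** *$G_B\cap G_C=G_{B\cap C}$ for all $B,C\subseteq E$.*

*Proof.* Fix $C$. Let a letter $e$ act on $G_C$ by right multiplication by $[e]$ if $e\in C$, and trivially otherwise. If $B\subseteq C$, then $F(B)$ acts through $G_B$. Otherwise the $F(B)$-orbits are cosets of $G_{B\cap C}$, and they have at most $d_B$ points by (1).

By Lemma 1, deleting the letters outside $C$ therefore defines a homomorphism $r\colon G\to G_C$. If $g\in G_B\cap G_C$, then $g=r(g)\in r(G_B)=G_{B\cap C}$. The other inclusion is clear. ∎

A *cell of type $B$* is a coset $gG_B$. We regard the type as part of the data of the cell. By Lemma 2, the intersection of cells of types $B$ and $C$ is either empty or a cell of type $B\cap C$.

## 3. Paths

Now let $E$ be the edge set of a directed graph $\Gamma$ with vertex set $V$, and assume $k\ge 2|V|$. Paths may traverse edges in either direction, so a path $p$ spells a word over $E$ and has a value $[p]\in G$. Let $c(p)\subseteq E$ be the set of edges that $p$ traverses.

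Let $e\in E$ act on $V$ by exchanging its two endpoints and fixing all other vertices; a loop acts trivially. By Lemma 1 this gives an action of $G$ on $V$. If $p$ is a path from $x$ to $y$, then $x\cdot[p]=y$.

**Lemma 3.** *Let $K,L\subseteq E$, and let $p$ be a path starting at a vertex $o$, with $[p]\in G_KG_L$. Then there is a path $q$ starting at $o$ with $c(q)\subseteq K$ and $[q]\in[p]G_L$.*

*Proof.* Among the paths $q$ starting at $o$ with $[q]\in[p]G_L$, choose one for which $c(q)$ is minimal under inclusion. Suppose that there is an edge $f\in c(q)\setminus K$. Since $[q]\in G_KG_L$, we can write $[q]=[st]$ with $s$ a word over $K$ and $t$ a word over $L$. These words need not be paths.

Put $C=E\setminus\{f\}$, and let $\chi\colon V\times G_C\to\mathbb Z/2$ be the indicator function of
$$P=\bigl\{(\text{end of }q',\,[q']) : q'\text{ is a path starting at }o,\ c(q')\subseteq c(q)\setminus\{f\}\bigr\}.$$
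The empty path gives $\chi(o,1)=1$. Since $[s]G_L=[q]G_L=[p]G_L$, the minimality of $c(q)$ gives
$$\chi(x,g)=0\qquad\text{whenever }g\in[s]G_L. \tag{2}$$

Let $F(E)$ act on $V\times G_C\times\mathbb Z/2$ by
$$
\begin{aligned}
(x,g,i)\cdot e&=(xe,\ g[e],\ i)\qquad\qquad(e\ne f),\\
(x,g,i)\cdot f&=\bigl(xf,\ g,\ i+\chi(x,g)+\chi(xf,g)\bigr).
\end{aligned}
$$
These maps are permutations, and the second is an involution. If $f\notin B$, then $F(B)$ acts through $G_B$. If $f\in B$, then the $F(B)$-orbit of $(x,g,i)$ lies in $V\times gG_{B\setminus\{f\}}\times\mathbb Z/2$, which has at most $2|V|\,d_B\le k\,d_B$ points by (1). So the action factors through $G$. In particular, the words $q$ and $st$ send $(o,1,0)$ to the same point.

We compute the quantity $i+\chi(x,g)$ at this point in two ways.

*Read $st$.* The word $s$ does not involve $f$, so it leads to a point of the form $(x,[s],0)$. While $t$ is read, the second coordinate stays in $[s]G_L$. By (2), $\chi$ vanishes throughout this part of the reading, and so $i$ stays $0$. The final value of $i+\chi(x,g)$ is $0$.

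*Read $q$.* The initial value of $i+\chi(x,g)$ is $1$, and the first coordinate is always the current vertex of the path $q$. A letter $f^{\pm1}$ preserves $i+\chi(x,g)$ by construction. Any other letter of $q$ traverses an edge of $c(q)\setminus\{f\}$ from the current vertex, and leaves $i$ unchanged. It also leaves $\chi$ unchanged: a path witnessing membership in $P$ before the step can be extended by this letter, and a path witnessing membership after the step can be extended by its inverse. The final value of $i+\chi(x,g)$ is therefore $1$.

This contradiction shows that $c(q)\subseteq K$. ∎

## 4. Intersections of cells

**Lemma 4.** *Let $2\le m\le k$. Let $D_0,\dots,D_m$ be cells such that $D_i$ meets $D_{i+1}$ for every $i$ modulo $m+1$, and $D_0$ is disjoint from $D_i$ for $1<i<m$. Then $D_0\cap D_1\cap D_m\neq\varnothing$.*

*Proof.* Let $B_i$ be the type of $D_i$. For $e\in E$ put
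$$U_e=\bigcup\{D_i: 1\le i\le m,\ e\in B_i\}.$$
Note that $D_0$ is left out. The set $U_e$ is invariant under right multiplication by $[e]$. So we obtain an action of $F(E)$ on the set $G$ by putting
$$x*e=\begin{cases}x[e]&\text{if }x\in U_e,\\ x&\text{otherwise.}\end{cases}$$

We apply the orbit test. The $F(B)$-orbit $O$ of $x$ lies in $xG_B$.

- Suppose that $xG_B$ meets some $D_i$ with $i\ge1$ and $B\subseteq B_i$. Then $xG_B\subseteq D_i$, and $F(B)$ acts on $O$ by right multiplication, hence through $G_B$.
- Otherwise each set $xG_B\cap D_i$ with $i\ge 1$ is empty or is a cell of type $B\cap B_i\subsetneq B$. By (1) it has at most $d_B$ points. Points outside $D_1\cup\dots\cup D_m$ are fixed, so $|O|\le m\,d_B\le k\,d_B$.

Thus the action factors through $G$.

Choose $x_i\in D_i\cap D_{i+1}$ for each $i$ modulo $m+1$. For $1\le i\le m$ choose a word $w_i$ over $B_i$ with $x_{i-1}[w_i]=x_i$. Also choose a word $w$ over $B_0$ with $x_0[w]=x_m$. Then $[w]=[w_1\cdots w_m]$, and hence
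$$x_0*w=x_0*(w_1\cdots w_m)=x_m.$$

Follow $x_0$ as the letters of $w$ are applied. The trajectory stays in $D_0$. Each step that moves the point has both its ends in a single $D_i$ with $i\ge1$, and by hypothesis $i$ is $1$ or $m$. Let $y$ be the first point of the trajectory that lies in $D_m$. Either $y=x_0\in D_1$, or $y$ is reached from outside $D_m$, by a step that must lie in $D_1$. In both cases $y\in D_0\cap D_1\cap D_m$. ∎

**Lemma 5.**

(a) *Finitely many pairwise intersecting cells have a common point.*

(b) *Every nonempty family $\mathcal D$ of at most $k$ cells has a member $D$ such that the members of $\mathcal D$ meeting $D$ intersect pairwise.*

*Proof.* (a) For three cells this is Lemma 4 with $m=2$. For more, replace two of the cells by their intersection. This is a cell, and it meets each of the others by the case of three. Now use induction.

(b) We use induction on $|\mathcal D|$. If the members of $\mathcal D$ intersect pairwise, any member will do.

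Otherwise, call a subfamily *connected* if its intersection graph is connected. Choose a nonempty connected subfamily $\mathcal U$ that is maximal subject to some member of $\mathcal D$ being disjoint from $\bigcup\mathcal U$. Let $\mathcal R\ne\varnothing$ consist of the members disjoint from $\bigcup\mathcal U$, and put $\mathcal S=\mathcal D\setminus(\mathcal U\cup\mathcal R)$.

Each $S\in\mathcal S$ meets $\bigcup\mathcal U$, so $\mathcal U\cup\{S\}$ is connected. By maximality, $S$ meets every member of $\mathcal R$.

Any two distinct $S,S'\in\mathcal S$ also meet. To see this, join them by a sequence $S=D_1,D_2,\dots,D_m=S'$ of distinct cells in which consecutive terms meet and the inner terms belong to $\mathcal U$. Then apply Lemma 4 with any $D_0\in\mathcal R$.

By induction, some $D\in\mathcal R$ has the required property within $\mathcal R$. The remaining members of $\mathcal D$ that meet $D$ belong to $\mathcal S$, so they meet each other and every member of $\mathcal R$. Hence $D$ has the required property in $\mathcal D$. ∎

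## 5. Lifting to the free group

Let $Q$ be a finite $A$-generated group and let $\Gamma$ be its Cayley graph. Thus $V=Q$ and $E=Q\times A$, and the edge $(x,a)$ runs from $x$ to $x[a]_Q$. Let $G$ be the group of Section 2, for some $k\ge2|Q|$.

For $t\in F$ and a word $w$ over $A$, let $p_t(w)$ be the path in $\Gamma$ that starts at $[t]_Q$ and has label $w$. Every path starting at $[t]_Q$ is of this form. Define a map
$$\varphi\colon F\to G,\qquad \varphi([w]_F)=[p_1(w)].$$
It is well defined because free reduction of $w$ only removes backtracking from $p_1(w)$. It need not be a homomorphism, but it satisfies
$$\varphi(t[w]_F)=\varphi(t)\,[p_t(w)]. \tag{3}$$

**The group $H$.** The element $\varphi(t)$ determines $[t]_Q$, since it sends the vertex $1_Q$ to $[t]_Q$. Left translation by $x\in Q$ permutes $E$, and so induces an automorphism $\sigma_x$ of $G$. By (3),
$$\varphi(tt')=\varphi(t)\,\sigma_{[t]_Q}(\varphi(t')).$$
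Hence $\varphi(tt')$ depends only on $\varphi(t)$ and $\varphi(t')$. The fibres of $\varphi$ are therefore the classes of a congruence of finite index on $F$. Let $H$ be the quotient. It is a finite $A$-generated group, and
$$[t]_H=[t']_H\iff\varphi(t)=\varphi(t')\ \Longrightarrow\ [t]_Q=[t']_Q. \tag{4}$$

**Lifts of cells.** Let $T$ be the Cayley tree of $F$. Give its edge from $t$ to $ta$, for $a\in A$, the *colour* $([t]_Q,a)\in E$. For $B\subseteq E$, let $T_B(t)$ be the largest subtree that contains $t$ and has all its edge colours in $B$.

A *lift* of a cell $D$ of type $B$ is a subtree $T_B(t)$ with $\varphi(t)\in D$. By (3), $\varphi$ maps every vertex of a lift of $D$ into $D$.

**Proposition 6.** *Let $\mathcal D$ be a family of at most $k$ cells, each meeting $\varphi(F)$. One can choose a lift $\widetilde D$ of each $D\in\mathcal D$ so that intersecting cells have intersecting lifts.*

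*Proof.* We use induction on $|\mathcal D|$, the empty family being trivial. Choose $D$ as in Lemma 5(b). Write $D=\varphi(z)G_L$, where $z\in F$ and $L$ is the type of $D$. Choose lifts of the other members by induction. Let $D_1,\dots,D_r$ be the other members that meet $D$. We need a lift of $D$ that meets every $\widetilde D_i$. If $r=0$, take $T_L(z)$.

Suppose $r\ge1$. The cells $D_i$ intersect pairwise, and so do their lifts. By the Helly property of trees, the lifts have a common vertex $t$. Let $K$ be the intersection of the types of the $D_i$. Then
$$T_K(t)\subseteq\widetilde D_1\cap\dots\cap\widetilde D_r,\qquad D_1\cap\dots\cap D_r=\varphi(t)G_K.$$
By Lemma 5(a), $\varphi(t)G_K$ meets $D=\varphi(z)G_L$. Hence $\varphi(t)^{-1}\varphi(z)\in G_KG_L$.

By (3), this element is the value of the path $p_t(w)$, where $w$ represents $t^{-1}z$. Lemma 3 now gives a word $w'$ with
$$c(p_t(w'))\subseteq K,\qquad [p_t(w')]\in\varphi(t)^{-1}\varphi(z)G_L.$$
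Put $t'=t[w']_F$. The first condition gives $t'\in T_K(t)$, and the second gives $\varphi(t')\in D$. So $T_L(t')$ is a lift of $D$ that meets every $\widetilde D_i$. ∎

**Corollary 7.** *Suppose also that $k\ge n^2$, and let $h_1,\dots,h_n\in H$. There are $t_1,\dots,t_n\in F$ with $[t_i]_H=h_i$ such that the reduced word $w_{ij}$ representing $t_i^{-1}t_j$ satisfies*
$$c(p_1(w_{ij}))\subseteq c(p_1(v))\qquad\text{for every word }v\text{ with }[v]_H=h_i^{-1}h_j.$$

*Proof.* By (4), $\varphi$ takes a single value $y_i$ on the preimage of $h_i$ in $F$. By Lemma 2 there is a least set $B_{ij}\subseteq E$ with $y_i^{-1}y_j\in G_{B_{ij}}$. The cell $D_{ij}=y_iG_{B_{ij}}$ contains $y_i$ and $y_j$. Apply Proposition 6 to these cells, of which there are at most $n^2$.

The cell $D_{ii}=\{y_i\}$ has type $\varnothing$, so its lift is a single vertex $t_i$ with $\varphi(t_i)=y_i$. Thus $[t_i]_H=h_i$. Since $D_{ij}$ meets $D_{ii}$ and $D_{jj}$, its lift contains $t_i$ and $t_j$, and hence the geodesic between them. Therefore $c(p_{t_i}(w_{ij}))\subseteq B_{ij}$.

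If $[v]_H=h_i^{-1}h_j$, then $[p_{t_i}(v)]=y_i^{-1}y_j$ by (3) and (4). So $B_{ij}\subseteq c(p_{t_i}(v))$. Combine the two inclusions and translate on the left by $[t_i]_Q^{-1}$. ∎

## 6. Proof of the Theorem

Represent $M$ by partial bijections of a finite set $X$. Extend each $[a]_M$, for $a\in A$, to a permutation $[a]_Q$ of $X$, and let $Q$ be the group these permutations generate. Take $k=\max(2|Q|,n^2)$, and let $H$ be the group of Section 5.

For an edge $(q,a)\in Q\times A$ put
$$X_{(q,a)}=\{x\in X: xq\in\operatorname{dom}[a]_M\}.$$
We claim that, for every word $w$,
$$[w]_M\ \text{ is the restriction of }\ [w]_Q\ \text{ to }\bigcap_{\varepsilon\in c(p_1(w))}X_\varepsilon, \tag{5}$$
where the empty intersection is $X$. This follows by induction on the length of $w$. Let $q=[w]_Q$.

- Appending $a\in A$ adds the edge $(q,a)$ to the path. It adds the condition $xq\in\operatorname{dom}[a]_M$ to the domain.
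- Appending $a^{-1}$ adds the edge $(q',a)$, traversed backwards, where $q'=q[a]_Q^{-1}$. It adds the condition $xq\in\operatorname{ran}[a]_M$, which is equivalent to $xq'\in\operatorname{dom}[a]_M$.

This proves (5).

Now let $\Delta$ be a connected graph with vertex set contained in $\{1,\dots,n\}$, and let $v$ be a labelling of $\Delta$ that commutes over $H$. Fix a base vertex. Let $h_i$ be the $H$-value of the label of any path from the base vertex to $i$, and put $h_i=1$ if $i$ is not a vertex. Then $[v(e)]_H=h_i^{-1}h_j$ for every edge $e$ from $i$ to $j$.

Take $t_i$ and $w_{ij}$ from Corollary 7. For an edge $e$ from $i$ to $j$ define
$$u(e)=v(e)\,v(e)^{-1}\;w_{ij}\;v(e)^{-1}\,v(e).$$
Since $w_{ji}=w_{ij}^{-1}$, we have $u(e^{-1})=u(e)^{-1}$, so $u$ is a labelling.

We have $[u(e)]_F=t_i^{-1}t_j$, so the values telescope along every closed path. This proves condition 1. It also gives $[u(e)]_H=h_i^{-1}h_j=[v(e)]_H$, which is condition 3.

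Finally, $[w_{ij}]_Q=[v(e)]_Q$ by (4), and $c(p_1(w_{ij}))\subseteq c(p_1(v(e)))$ by Corollary 7. By (5), the partial bijection $\mu=[v(e)]_M$ is a restriction of $[w_{ij}]_M$. Hence $\mu\mu^{-1}[w_{ij}]_M=\mu$, and
$$[u(e)]_M=\mu\mu^{-1}\mu=\mu.$$
This proves condition 2 and completes the proof. ∎

## 7. Two remarks

**$F$-inverse covers.** Take $n=2$, $h_1=1$ and $h_2=h$. Corollary 7 and (5) show that the set $\{[v]_M:[v]_H=h\}$ has a greatest element for every $h\in H$. This says that the inverse monoid of all pairs $([w]_H,[w]_M)$ is a finite $F$-inverse cover of $M$. So the argument also reproves the solution of the Henckell–Rhodes problem given in [3].

**Infinite alphabets.** Assuming $A$ finite loses nothing. For arbitrary $A$, choose a finite $A_0\subseteq A$ and a retraction $a\mapsto\bar a$ of $A$ onto $A_0$ with $[\bar a]_M=[a]_M$. Take the group $H$ for $A_0$ and put $[a]_H=[\bar a]_H$. Replacing each $a$ by $\bar a$ in a labelling changes neither its $M$-values nor its $H$-values, so the finite case applies.
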